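# A short proof of the Gloria–Otto estimate for the systematic error in stochastic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For i.i.d. uniformly elliptic conductances on $\mathbb Z^d$, Gloria and Otto estimated the error made in the homogenized coefficients when a mass $T^{-1}$ is added to the corrector equation. We give a short proof of their theorem, in the sharp form that has no logarithm in dimension two. The proof uses no elliptic or parabolic regularity theory and no decay estimate for the Green function. It rests on energy estimates, the rank-one resolvent formula, and the subadditivity of variance and entropy.

## 1. The theorem

Let $d\ge2$, and let $E$ be the set of edges $e=(x,x+\mathbf e_i)$ of $\mathbb Z^d$. Write $b_i=(0,\mathbf e_i)$. The conductances $a(e)$ are i.i.d. with an arbitrary law on $[\alpha,\beta]\subset(0,\infty)$. We regard $a$ as a point of the compact space $\Omega=[\alpha,\beta]^E$. The symbol $\lesssim$ means $\le$ up to a constant depending only on $d,\alpha,\beta$.

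Set $\nabla u(e)=u(x+\mathbf e_i)-u(x)$, let $\nabla^*$ be the adjoint of $\nabla$, and put $L=\nabla^*a\nabla$. Thus
$$Lu(x)=\sum_{y\sim x}a(xy)\,\big(u(x)-u(y)\big).$$
Fix a unit vector $\xi\in\mathbb R^d$, and view it as the function on edges given by $\xi(x,x+\mathbf e_i)=\xi_i$.

A random field $f$ on sites or on edges is *stationary* if $f(\cdot+z;a)=f(\cdot\,;a(\cdot+z))$ for all $z\in\mathbb Z^d$. For stationary fields we write
$$\langle f\rangle=\mathbb E f(0)\quad\text{(site fields)},\qquad \langle f\rangle=\sum_{i=1}^d\mathbb E f(b_i)\quad\text{(edge fields)}.$$

The approximate corrector $\phi_T$ is the unique stationary square-integrable solution of
$$T^{-1}\phi_T+\nabla^*a(\xi+\nabla\phi_T)=0 .$$
The corrector $\phi_\infty$ is the unique solution of $\nabla^*a(\xi+\nabla\phi_\infty)=0$ with $\phi_\infty(0)=0$ whose gradient is stationary, square-integrable and of mean zero on each edge [K, Theorem 3]. The symmetric matrices $A_T$ and $A_{\rm hom}$ are defined by
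$$\xi\cdot A_T\xi=\langle a(\xi+\nabla\phi_T)^2\rangle,\qquad \xi\cdot A_{\rm hom}\xi=\langle a(\xi+\nabla\phi_\infty)^2\rangle .$$

**Theorem.** *For all $T\ge2$,*
$$|A_T-A_{\rm hom}|\lesssim\begin{cases}T^{-1},&d=2,\\ T^{-3/2},&d=3,\\ T^{-2}\ln T,&d=4,\\ T^{-2},&d>4.\end{cases}$$
*The same bound holds for $\langle(\nabla\phi_T-\nabla\phi_\infty)^2\rangle$.*

### Previous proofs

This is the main theorem of Gloria and Otto [GO12], where the bound for $d=2$ has an extra factor $(\ln T)^q$. Their proof uses pointwise Green function bounds obtained from Harnack's inequality, Meyers estimates on dyadic annuli, a convolution estimate, and the moment bounds on $\phi_T$ from [GO11].

Gloria, Neukamm and Otto [GNO] removed the logarithm. They proved the optimal decay of the associated semigroup in every dimension, using weighted gradient estimates for the heat kernel that rest on De Giorgi–Nash–Moser theory. The continuum version of the theorem is [GO17, Theorem 2], which also uses Green function estimates. More general theories rely on renormalization or large-scale regularity [GO15, AKM, C]. The recent elementary approach to corrector bounds in [GQ] uses quenched and annealed Meyers estimates. All these works prove much more than the theorem above.

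The closest method to ours is that of Marahrens and Otto [MO]. They combined a logarithmic Sobolev inequality with the $\ell^2$ energy bound on the mixed gradient of the Green function to pass from low moments to high moments. Ben-Artzi, Marahrens and Neukamm [BMN] used this idea to bound all moments of $\nabla\phi_T$. To obtain rates, both papers need spatial estimates as well: the heat kernel bounds of [DD] in the first case, and weighted Green function and Calderón–Zygmund estimates in the second.

### What is new

The rates are known. The contribution is a proof that needs no spatial estimates.

Let $\psi$ be minus the derivative of the approximate corrector with respect to the mass. The Efron–Stein inequality gives
$$\langle\psi^2\rangle\lesssim\langle\rho^3F^2+\rho H^2\rangle,$$
where $F=\xi+\nabla\phi_T$, $H=\nabla\psi$, and $\rho^3$ is a diagonal matrix element of the fourth power of the resolvent. Each of $\rho^3$, $F^2$ and $H^2$ is controlled in mean by an energy estimate. The difficulty is that they are correlated, and it is for products of this kind that earlier proofs need regularity theory.

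We observe that the single field
$$X=rF^2+\rho^2/r+|H|\qquad(r>0)$$
controls its own response to a change of one conductance (Lemma 1). Its fourth and first moments are therefore comparable (Lemma 2), and this closes the estimate (Proposition 3). The argument is the same in every dimension. The four cases of the theorem arise only when we evaluate $\int_{[-\pi,\pi]^d}(T^{-1}+|\theta|^2)^{-2}d\theta$.

Several ideas are borrowed:

- The use of variance inequalities in homogenization is due to Naddaf and Spencer [NS].
- The field $\psi$ comes from [GO12], and the resolvent moments $s_j$ below reflect the spectral viewpoint of [M, GM].
- Lemma 2 is the mechanism of [MO, BMN], with a Jensen step as in [FS].
- The rank-one formula is used for conductances in [BSW].
- Exchanging the two variables of a Green function by stationarity is as in [DD], and the trace comparison is standard (see [AL]).

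## 2. Four standard tools

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ inner product and norm, on sites or on edges.

**The resolvent.** Let $\mu>0$ and $\gamma=2d\beta$. The matrix $P=I-L/\gamma$ is symmetric, stochastic and of finite range. Hence
$$G=(\mu+L)^{-1}=\sum_{n\ge0}\gamma^n(\mu+\gamma)^{-n-1}P^n$$
converges in operator norm on $\ell^2$ and on $\ell^\infty$, uniformly in $a$. On both spaces $G$ has norm at most $1/\mu$, and $\partial_\mu G=-G^2$. The series also shows that, for fixed $\mu$, the fields $\phi,\psi,F,H,\rho$ of Section 3 are stationary, bounded and continuous in $a\in\Omega$.

**Stationarity.** Let $f(p,q)$ be stationary under joint shifts, where each variable ranges over sites or over edges. Suppose that $f$ is nonnegative, or absolutely summable in mean. Summing the identity $\mathbb Ef(p,q+z)=\mathbb Ef(p-z,q)$ over $z\in\mathbb Z^d$ gives
$$\Big\langle\sum_q f(\cdot,q)\Big\rangle=\Big\langle\sum_p f(p,\cdot)\Big\rangle. \tag{1}$$
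In particular, $\langle V\nabla u\rangle=\langle u\nabla^*V\rangle$ for stationary square-integrable $u$ and $V$. So $L$ is also a bounded nonnegative self-adjoint operator on the Hilbert space $\mathcal H$ of stationary square-integrable site fields, with inner product $\langle uv\rangle$.

**Interpolation.** For $v$ in $\ell^2$ or in $\mathcal H$, let $m_j$ be the inner product of $v$ with $G^jv$. Since $G$ is positive, Cauchy–Schwarz gives $m_2^2\le m_1m_3$ and $m_3^2\le m_2m_4$. Therefore
$$m_2\le m_1^{2/3}m_4^{1/3},\qquad m_3\le m_1^{1/3}m_4^{2/3}. \tag{2}$$

**Independence.** For a continuous function $Z$ on $\Omega$, let
$$D_eZ(a)=\sup\{|Z(a')-Z(a)|:\ a'\in\Omega,\ a'=a\text{ outside }e\}.$$
Write $\operatorname{Ent}W=\mathbb E[W\ln W]-\mathbb EW\ln\mathbb EW$ for $W\geq 0$. Then
$$\operatorname{Var}Z\le\sum_e\mathbb E(D_eZ)^2,\qquad \operatorname{Ent}(Z^2)\le8\sum_e\mathbb E(D_eZ)^2. \tag{3}$$

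We recall the derivation. For a product measure, variance and entropy are subadditive [BLM, Chapters 3 and 4]:
$$\operatorname{Var}Z\le\sum_e\mathbb E\operatorname{Var}_eZ,\qquad \operatorname{Ent}W\le\sum_e\mathbb E\operatorname{Ent}_eW.$$
Here the subscript $e$ means that only $a(e)$ is integrated. To pass from finite to countable products, apply the finite statement to the first $n$ edges conditionally on the others. Then let $n\to\infty$, using uniform continuity on $\Omega$.

Clearly $\operatorname{Var}_eZ\le(D_eZ)^2$. Let $Z',Z''$ be obtained from two independent resamplings of $a(e)$. The inequality $\ln y\le y-1$ gives
$$\operatorname{Ent}_e(Z^2)\le\frac{\operatorname{Var}_e(Z^2)}{\mathbb E_eZ^2}=\frac{\mathbb E_e\big[(Z'-Z'')^2(Z'+Z'')^2\big]}{2\,\mathbb E_eZ^2}\le8(D_eZ)^2 .$$
If $\mathbb E_eZ^2=0$, the entropy is zero. This proves (3).

## 3. Changing one conductance

This section is deterministic. Here and in Sections 4 and 5, all constants are uniform in $\mu\in(0,\infty)$.

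Let $\mathfrak d=-\nabla^*a\xi$, and define
$$\phi=G\mathfrak d,\qquad \psi=G^2\mathfrak d,\qquad F=\xi+\nabla\phi,\qquad H=\nabla\psi .$$
Thus $\phi=\phi_T$ with $T=1/\mu$. For an edge $e$, let $\delta_e=\nabla^*\mathbf 1_e$, so that $\nabla u(e)=(\delta_e,u)$. Define
$$g_e=G\delta_e,\qquad h_e=G^2\delta_e,\qquad \rho(e)=\|h_e\|^{2/3}>0 .$$
The operation $-\partial_\mu$ sends $\phi$ to $\psi$, $F$ to $H$, and $g_e$ to $h_e$.

The energy estimate for $g_e$ reads
$$\sum_b a(b)\big(\nabla g_e(b)\big)^2\le\big(g_e,(\mu+L)g_e\big)=\nabla g_e(e).$$
Keeping only the term $b=e$, and then using the whole sum, we get
$$0\le\nabla g_e(e)\le 1/a(e),\qquad \|\nabla g_e\|\le1/\alpha. \tag{4}$$
Apply (2) with $v=\delta_e$, for which $m_1=\nabla g_e(e)\le1/\alpha$ and $m_4=\rho(e)^3$. This gives
$$\|g_e\|^2=m_2\lesssim\rho(e),\qquad \alpha\|\nabla h_e\|^2\le\big(h_e,(\mu+L)h_e\big)=m_3\lesssim\rho(e)^2. \tag{5}$$

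Now set
$$k(b,e)=|\nabla g_e(b)|+\frac{|\nabla h_e(b)|}{\rho(b)+\rho(e)} .$$
This kernel is stationary. It is symmetric, because $\nabla g_e(b)=(\delta_b,G\delta_e)$ and $\nabla h_e(b)=(\delta_b,G^2\delta_e)$. By (4) and (5),
$$\sum_b k(b,e)^2\lesssim1 . \tag{6}$$
In particular $k=k(b,e)\lesssim1$. The mean value theorem therefore gives the following rule, for $1\le p\le2$, $0\le y\le S$ and $y'\ge0$:
$$|y'-y|\lesssim kS\quad\Longrightarrow\quad|(y')^p-y^p|\lesssim kS^p. \tag{7}$$

**Lemma 1.** *For a constant $r>0$, let $X=rF^2+\rho^2/r+|H|$. For all edges $b,e$, and uniformly in $r$,*
$$D_eX(b)\lesssim k(b,e)\,\big(X(b)+X(e)\big), \tag{8}$$
$$\sum_x\big(D_e\psi(x)\big)^2\lesssim r^{1/2}X(e)^{5/2}. \tag{9}$$

*Proof.* Let $a'=a+t\mathbf 1_e\in\Omega$, and use primes for quantities evaluated at $a'$. Since $L'u=Lu+t\,\nabla u(e)\,\delta_e$ and $\mathfrak d'=\mathfrak d-t\,\xi(e)\,\delta_e$, we have
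$$\begin{aligned}
(\mu+L')g_e&=\big(1+t\nabla g_e(e)\big)\delta_e,\\
(\mu+L')(\phi'-\phi)&=-tF(e)\,\delta_e,\\
(\mu+L')(g_b'-g_b)&=-t\,\nabla g_e(b)\,\delta_e .
\end{aligned}$$
By (4), $1+t\nabla g_e(e)\ge\min\{1,a'(e)/a(e)\}\ge\alpha/\beta$. So the number
$$c=\frac{t}{1+t\nabla g_e(e)}$$
satisfies $|c|\lesssim1$. Since $\mu+L'$ is injective on $\ell^\infty$,
$$\phi'-\phi=-cF(e)\,g_e,\qquad g_b'-g_b=-c\,\nabla g_e(b)\,g_e. \tag{10}$$

These identities hold for every $\mu$, so we may apply $-\partial_\mu$ to them. Since $\partial_\mu c=c^2\nabla h_e(e)=c^2\|g_e\|^2$, we have
$$-\partial_\mu(cg_e)=cw,\qquad\text{where}\quad w=h_e-c\|g_e\|^2g_e .$$
Therefore
$$\psi'-\psi=-c\big(H(e)\,g_e+F(e)\,w\big),\qquad h_b'-h_b=-c\big(\nabla h_e(b)\,g_e+\nabla g_e(b)\,w\big). \tag{11}$$

Write $k=k(b,e)$ and $R=\rho(b)+\rho(e)$, so that $|\nabla g_e(b)|\le k$ and $|\nabla h_e(b)|\le kR$. By (5), uniformly in $t$,
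$$|w(x)|\lesssim|h_e(x)|+\rho(e)|g_e(x)|,\qquad \|w\|\lesssim\rho(e)^{3/2},\qquad |\nabla w(b)|\lesssim kR. \tag{12}$$

To prove (8), combine (10), (11), (12) and (5):
$$\begin{aligned}
|F'(b)-F(b)|&\lesssim k\,|F(e)|,\\
|\rho'(b)^{3/2}-\rho(b)^{3/2}|\le\|h_b'-h_b\|&\lesssim kR^{3/2},\\
|H'(b)-H(b)|&\lesssim k\,\big(|H(e)|+R\,|F(e)|\big).
\end{aligned}$$
Apply (7) to the first line with $p=2$ and $S=|F(b)|+|F(e)|$. Apply it to the second line with $p=4/3$ and $S=R^{3/2}$. In the third line, use $2R|F(e)|\le rF(e)^2+R^2/r$. Adding the three results with weights $r$, $1/r$ and $1$ gives
$$|X'(b)-X(b)|\lesssim k\,\big(rF(b)^2+rF(e)^2+R^2/r+|H(e)|\big)\lesssim k\,\big(X(b)+X(e)\big).$$

To prove (9), note that (11) and (12) give
$$D_e\psi(x)\lesssim|H(e)|\,|g_e(x)|+|F(e)|\,\big(|h_e(x)|+\rho(e)|g_e(x)|\big).$$
Square, sum over $x$, and use (5):
$$\sum_x\big(D_e\psi(x)\big)^2\lesssim\rho(e)H(e)^2+\rho(e)^3F(e)^2 .$$
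Since $\rho\le(rX)^{1/2}$, $|H|\le X$ and $F^2\le X/r$, each term on the right is at most $r^{1/2}X(e)^{5/2}$. ∎

## 4. A reverse Hölder inequality

**Lemma 2.** *Uniformly in $r>0$, we have $\langle X^4\rangle^{1/4}\lesssim\langle X\rangle$.*

*Proof.* Choose $b\in\{b_1,\dots,b_d\}$ maximizing $\mathbb EX(b)^4$, and put $Y=X/(\mathbb EX(b)^4)^{1/4}$. Then $Y>0$, $\mathbb EY(b)^4=1$ and $\langle Y^4\rangle\le d$. It suffices to show that $\mathbb EY(b)\gtrsim1$.

The estimate (8) is homogeneous, so it holds for $Y$. By (7),
$$D_e\big(Y(b)^2\big)\lesssim k(b,e)\big(Y(b)^2+Y(e)^2\big).$$
The entropy inequality in (3), with $Z=Y(b)^2$, now yields
$$\operatorname{Ent}\big(Y(b)^4\big)\lesssim\sum_{i=1}^d\sum_e\mathbb E\Big[k(b_i,e)^2\big(Y(b_i)^4+Y(e)^4\big)\Big]=2\Big\langle Y^4\sum_ek(\cdot,e)^2\Big\rangle\lesssim1 .$$
The equality uses (1) and the symmetry of $k$, and the last step uses (6).

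Jensen's inequality for the probability measure $Y(b)^4\,d\mathbb P$ gives
$$\ln\mathbb EY(b)=\ln\mathbb E\big[Y(b)^4\,Y(b)^{-3}\big]\ge\mathbb E\big[Y(b)^4\ln\big(Y(b)^{-3}\big)\big]=-\tfrac34\operatorname{Ent}\big(Y(b)^4\big).$$
Hence $\mathbb EY(b)\gtrsim1$. ∎

## 5. The main estimate

**Proposition 3.** *For every $\mu>0$,*
$$\langle H^2\rangle\lesssim\int_{[-\pi,\pi]^d}\frac{d\theta}{(\mu+|\theta|^2)^2}.$$

*Proof.* Let $s_j=\langle\mathfrak d\,G^j\mathfrak d\rangle$. These numbers are finite, and $s_4=\langle\psi^2\rangle$.

*Step 1: energy estimates.* Testing $(\mu+L)\phi=\mathfrak d$ with $\phi$ in $\mathcal H$ gives
$$s_1=\mu\langle\phi^2\rangle+\langle a(\nabla\phi)^2\rangle=-\langle a\xi\nabla\phi\rangle\le(\beta s_1)^{1/2}.$$
Hence
$$s_1\le\beta,\qquad\mu\langle\phi^2\rangle\le\beta,\qquad\langle F^2\rangle\lesssim1. \tag{13}$$
By (2) with $v=\mathfrak d$,
$$\alpha\langle H^2\rangle\le\langle\psi\,(\mu+L)\psi\rangle=s_3\lesssim s_4^{2/3}. \tag{14}$$

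*Step 2: the bound $s_4\lesssim\langle\rho^3\rangle$.* Choose $r=\langle\rho^3\rangle^{1/3}$. By (13), (14) and Hölder's inequality,
$$\langle X\rangle=r\langle F^2\rangle+\langle\rho^2\rangle/r+\langle|H|\rangle\lesssim r+s_4^{1/3}.$$
Averaging the equations $(\mu+L)\phi=\mathfrak d$ and $(\mu+L)\psi=\phi$ shows that $\langle\phi\rangle=\langle\psi\rangle=0$. Thus $s_4=\operatorname{Var}\psi(0)$. By (3), (1) and (9),
$$s_4\le\sum_e\mathbb E\big(D_e\psi(0)\big)^2=\sum_{i=1}^d\sum_x\mathbb E\big(D_{b_i}\psi(x)\big)^2\lesssim r^{1/2}\langle X^{5/2}\rangle .$$
By Hölder's inequality and Lemma 2, $\langle X^{5/2}\rangle\lesssim\langle X\rangle^{5/2}$. Therefore
$$s_4\lesssim r^{1/2}\big(r+s_4^{1/3}\big)^{5/2}.$$
Either $s_4\le r^3$, or this inequality gives $s_4\lesssim r^{1/2}s_4^{5/6}$. In both cases $s_4\lesssim r^3=\langle\rho^3\rangle$.

*Step 3: passing to a trace.* For a uniformly bounded random operator $B$ on $\ell^2(\mathbb Z^d)$ with stationary kernel, set $\tau(B)=\mathbb E(\mathbf 1_0,B\mathbf 1_0)$. We have $h_e(0)=\nabla(G^2\mathbf 1_0)(e)$. So (1) and ellipticity give
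$$\langle\rho^3\rangle=\mathbb E\sum_eh_e(0)^2=\mathbb E\|\nabla G^2\mathbf 1_0\|^2\le\alpha^{-1}\,\mathbb E\big(G^2\mathbf 1_0,(\mu+L)G^2\mathbf 1_0\big)=\alpha^{-1}\tau(G^3).$$
Thus $s_4\lesssim\tau(G^3)$ for every $\mu>0$.

Now $-\partial_\mu s_3=3s_4$ and $-\partial_\mu\tau(G^2)=2\tau(G^3)$. Both $s_3$ and $\tau(G^2)$ tend to zero as $\mu\to\infty$. Integrating from $\mu$ to $\infty$ and using (14), we obtain
$$\langle H^2\rangle\lesssim s_3\lesssim\tau(G^2). \tag{15}$$

*Step 4: comparison with constant coefficients.* Let $\bar G=(\mu+\alpha\nabla^*\nabla)^{-1}$. Since $L\ge\alpha\nabla^*\nabla$, we have $G\le\bar G$ as quadratic forms on $\ell^2$. By (1), $\tau(B_1B_2)=\tau(B_2B_1)$; the sums involved converge absolutely by Cauchy–Schwarz. Hence
$$\tau(G^2)=\tau(G^{1/2}GG^{1/2})\le\tau(G^{1/2}\bar GG^{1/2})=\tau(\bar G^{1/2}G\bar G^{1/2})\le\tau(\bar G^2).$$
By Plancherel's theorem,
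$$\tau(\bar G^2)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\Big(\mu+4\alpha\sum_{i=1}^d\sin^2\frac{\theta_i}2\Big)^{-2}d\theta\lesssim\int_{[-\pi,\pi]^d}\frac{d\theta}{(\mu+|\theta|^2)^2}.$$
Together with (15), this proves the proposition. ∎

## 6. Proof of the theorem

We now display the dependence on the mass, writing $F_\mu=\xi+\nabla\phi_{1/\mu}$ and $H_\mu=-\partial_\mu F_\mu$. For $0<\mu\le\frac12$, Proposition 3 and polar coordinates give
$$\langle H_\mu^2\rangle\lesssim\omega(\mu):=\begin{cases}\mu^{-1},&d=2,\\ \mu^{-1/2},&d=3,\\ \ln(1/\mu),&d=4,\\ 1,&d>4.\end{cases}$$
For $0<\nu<\mu\le\frac12$ it follows that
$$\langle(F_\mu-F_\nu)^2\rangle^{1/2}\le\int_\nu^\mu\langle H_\lambda^2\rangle^{1/2}\,d\lambda\lesssim\int_0^\mu\omega(\lambda)^{1/2}\,d\lambda\lesssim\mu\,\omega(\mu)^{1/2}. \tag{16}$$
The right side tends to zero with $\mu$. So $F_\nu$ converges in mean square, as $\nu\to0$, to a stationary field $F_0$, and (16) also holds for $\nu=0$.

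We identify the limit. The field $F_0-\xi$ has mean zero on each edge. It is the gradient of $x\mapsto\lim_{\nu\to0}\big(\phi_{1/\nu}(x)-\phi_{1/\nu}(0)\big)$, where the limit exists in mean square by summation along a path from $0$ to $x$. Moreover, $\nabla^*aF_\nu=-\nu\phi_{1/\nu}$ tends to zero in mean square by (13), so $\nabla^*aF_0=0$. By the definition of the corrector, $F_0=\xi+\nabla\phi_\infty$.

Finally, integration by parts gives
$$\langle aF_0(F_\mu-F_\nu)\rangle=\big\langle(\nabla^*aF_0)(\phi_{1/\mu}-\phi_{1/\nu})\big\rangle=0 .$$
Letting $\nu\to0$ yields $\langle aF_0(F_\mu-F_0)\rangle=0$. With $\mu=1/T$, we conclude from (16) that
$$\xi\cdot(A_T-A_{\rm hom})\xi=\langle aF_\mu^2\rangle-\langle aF_0^2\rangle=\big\langle a(\nabla\phi_T-\nabla\phi_\infty)^2\big\rangle\lesssim T^{-2}\,\omega(1/T).$$
This holds for every unit vector $\xi$, and it shows that the symmetric matrix $A_T-A_{\rm hom}$ is nonnegative. Since $a\ge\alpha$, both assertions of the theorem follow. ∎

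**Remark.** Corollary 1 of [GO12] follows as well. Since $G\le1/\mu$, (15) and Step 4 give $\langle\psi^2\rangle=s_4\le s_3/\mu\lesssim\omega(\mu)/\mu$. For $d>2$ the square root of this bound is integrable at $\mu=0$. Integrating $\psi=-\partial_\mu\phi$ as in (16) shows that $\phi_T$ converges in mean square to a stationary corrector $\tilde\phi$, with
$$T^{-1}\langle(\phi_T-\tilde\phi)^2\rangle\lesssim T^{-2}\omega(1/T).$$
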